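\documentclass{article}

\title{Exact Recovery in the Labeled Lattice Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Shotgun assembly is the task of rebuilding a labeled graph from an unordered list of its local views. In the lattice model of Mossel and Ross, the sites of a $d$-dimensional box of side $n$ carry random labels, and one observes the multiset of patterns on all sub-boxes of side $r$. For $d\ge2$, sharp results have been limited to independent uniform labels. We find the threshold for independent labels with an arbitrary distribution, answering a question of Gaudio, Guan, and Jin, and more generally for every finite-range Gibbs measure without hard constraints, at any temperature. The threshold is
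\[
r^d=\max_{1\le j\le d}\frac{j\log n}{H_{2^j/(2^j-1)}},
\]
where $H_\alpha$ is the R\'enyi entropy per site. In the plane this reads $r^2=2\log n/H_{4/3}$. Above the threshold, a polynomial-time algorithm recovers the labeling without knowing its distribution.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Shotgun assembly takes its name from DNA sequencing, where a long string must be rebuilt from short overlapping fragments whose locations have been lost. Mossel and Ross \cite{MR} posed the same question for labeled graphs, and one of their basic examples is the \emph{labeled lattice model}. Each site of the box $\{0,\dots,n-1\}^d$ receives a random label from a finite alphabet. The pattern on every sub-box of side $r$ is copied onto a card, and the cards are shuffled. How large must $r$ be for the resulting deck to determine the labeling?

For $d=1$ and independent labels, the answer is $r\sim2\log n/H_2$, where $H_2$ is the R\'enyi entropy of order two of a label \cite{DFS,AMRW,MBT}. Higher dimensions behave differently, because an ambiguous spot can be approached from several sides. For $d\ge2$ and independent labels that are uniform on $q$ symbols, Ding and Liu \cite{DL} showed that the threshold is $r^d\sim d\log n/\log q$. All entropies of the uniform distribution equal $\log q$, so this formula does not reveal what should happen for other distributions. Gaudio, Guan, and Jin \cite{GGJ} recently took up non-uniform labels. They gave a sufficient condition for non-identifiability and asked for the true threshold.

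In this paper, we determine the threshold for every label distribution and every $d\ge2$, up to an additive constant in $r$. It is governed neither by $H_2$ nor by the Shannon entropy, but by the R\'enyi entropies of orders $4/3,\,8/7,\,\dots,\,2^d/(2^d-1)$. The same formula holds for dependent labels drawn from a finite-range Gibbs measure, such as the Ising or Potts model. No mixing assumption is needed, so critical points and phase coexistence are included.

Our proof adapts the strategy of Gaudio and Jin \cite{GJ} for community detection in the geometric stochastic block model. They label a seed block, propagate from block to block until few labels are wrong, and finish with a local test whose Chernoff exponent gives the threshold. Since one reference vertex may say nothing about a given target, they take $d+1$ reference vertices in general position, of which at least one is likely to be distinguishing. In our setting, propagation leaves small holes in the labeling. Around a hole in the bulk we place $2^d$ disjoint reference cubes, one in each orthant. Progress is possible as soon as one of them is distinguishing among the cards not yet used. The number of reference cubes is what fixes the order of the R\'enyi entropy.

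\subsection{Related Work}
For uniform labels, Mossel and Ross \cite{MR} located the threshold for $r^d$ up to a factor $2^d$, and Ding and Liu \cite{DL} closed the gap. Narayanan and Yap \cite{NY} proved two-point concentration of the critical $r$ for uniform binary labels in the plane, and Demidovich, Panichkin, and Zhukovskii \cite{DPZ} extended this to all dimensions and alphabet sizes. In the uniform case those two results are more precise than ours. The closest work is \cite{GGJ}, whose non-identifiability condition agrees with the known threshold for uniform labels. For independent labels, our Theorem \ref{thm:impossibility} is a result of the same kind, and we claim no priority for any part of it that their condition already gives. To our knowledge, no matching achievability result was known for any non-uniform distribution, and no sharp threshold was known for dependent labels with $d\ge2$.

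Several of our tools come from earlier work. The two-phase scheme of \cite{GJ} goes back to Gaudio, Niu, and Wei \cite{GNW}. Growing a labeling through unique overlaps is the method of \cite{MR}, and starting from a corner and percolating around repeated overlaps is that of \cite{DL}. Counting possible decks to prove impossibility appears in \cite{DL,NY}, and for jigsaw puzzles in \cite{Mar}. Our refinement step is a peeling decoder, analyzed by a union bound over stopping sets as in coding theory \cite{LMSS,DPTRU}. The copying argument in Proposition \ref{prop:twins} is borrowed from Lempel--Ziv compression \cite{ZL}. The main new ingredients are the R\'enyi bound of Proposition \ref{prop:twins} and its combination with the orthant construction of Lemma \ref{lem:orthants}.

\subsection{Notation and Organization}
Let $[q]:=\{1,\dots,q\}$ and $Q_\ell:=\{0,\dots,\ell-1\}^d$. A \emph{cube of side $\ell$} is a translate of $Q_\ell$, and a labeling of such a cube is always viewed as a \emph{pattern} in $[q]^{Q_\ell}$. Distances are in the supremum norm, and logarithms are natural. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. Constants in $O(\cdot)$ depend only on $d$ and the label model, and $\poly(r)$ stands for a quantity that is at most $r^{O(1)}$. For a distribution $p$, we write $H(p)$ for its Shannon entropy and $H_\alpha(p):=\frac1{1-\alpha}\log\sum_ip_i^\alpha$ for its R\'enyi entropy of order $\alpha>1$.

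Section \ref{sec:model} gives the model and the two main theorems, and Section \ref{sec:algorithm} gives the algorithm together with an outline of its analysis. The analysis occupies Sections \ref{sec:twins} to \ref{sec:refine}. The converse is proved in Section \ref{sec:impossibility}, and Section \ref{sec:conclusion} lists some remaining questions.

\section{Model and Main Results}
\label{sec:model}

\begin{definition}[Labeled Lattice Model]
Fix integers $d\ge2$, $q\ge2$, $R\ge1$ and a function $\Phi:[q]^{Q_R}\to\R$. Let $\Lambda:=Q_n$ and $1\le r\le n$.
\begin{enumerate}
\item The labeling $\sigma^*\in[q]^\Lambda$ takes the value $\sigma$ with probability proportional to $\exp(\sum_x\Phi_x(\sigma))$, where the sum is over all $x\in\Z^d$ such that $x+Q_R$ meets $\Lambda$. If $x+Q_R\subseteq\Lambda$, then $\Phi_x(\sigma):=\Phi(\sigma|_{x+Q_R})$. Otherwise $\Phi_x$ is any function of the labels in $(x+Q_R)\cap\Lambda$, bounded in absolute value by a constant that does not depend on $n$.
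\item A \emph{position} is a point $z\in\{0,\dots,n-r\}^d$. Its \emph{box} is $B_z:=z+Q_r$, and its \emph{card} is the pattern $\sigma^*|_{B_z}$. We observe the \emph{deck} $\calD$, which is the multiset of all cards.
\end{enumerate}
\end{definition}

The case $R=1$ gives independent labels with an arbitrary distribution $p$ on a finite alphabet, after symbols of probability zero are deleted. The case $R=2$ contains the Ising and Potts models in any external field, with free or fixed boundary conditions.

A labeling is \emph{identifiable} if no other labeling has the same deck. An estimator $\hat\sigma=\hat\sigma(\calD)$ achieves \emph{exact recovery} if $\hat\sigma=\sigma^*$ with high probability.

To state the threshold, we need the R\'enyi entropy per site. For $w\in[q]^{Q_\ell}$ and $a>0$, set
\[
U_\ell(w):=\sum_{x:\,x+Q_R\subseteq Q_\ell}\Phi(w|_{x+Q_R}),\qquad
Z_\ell(a):=\sum_we^{aU_\ell(w)},\qquad
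\pi_\ell(w):=\frac{e^{U_\ell(w)}}{Z_\ell(1)}.
\]
Let $\psi(a):=\lim_{\ell\to\infty}\ell^{-d}\log Z_\ell(a)$ be the pressure, and define
\[
H_\alpha:=\lim_{\ell\to\infty}\frac{H_\alpha(\pi_\ell)}{\ell^d}=\frac{\alpha\psi(1)-\psi(\alpha)}{\alpha-1}.
\]
These limits exist and $H_\alpha>0$ (Lemma \ref{lem:gibbs}). For independent labels, $H_\alpha=H_\alpha(p)$. Finally, for $j\in[d]$ let
\begin{equation}
\label{eq:threshold}
\alpha_j:=\frac{2^j}{2^j-1},\qquad h_j:=H_{\alpha_j},\qquad
r_c:=\Big(\max_{j\in[d]}\frac{j\log n}{h_j}\Big)^{1/d}.
\end{equation}

\begin{theorem}[Achievability]
\label{thm:achievability}
There is a constant $K$ such that if $r\ge r_c+K$, then $\sigma^*$ is identifiable with high probability, and the polynomial-time Algorithm \ref{alg:main} achieves exact recovery.
\end{theorem}

\begin{theorem}[Impossibility]
\label{thm:impossibility}
There is a constant $K$ such that every estimator satisfies $\P(\hat\sigma=\sigma^*)\to0$, and hence $\sigma^*$ is non-identifiable with high probability, whenever
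\begin{enumerate}
\item the labels are independent ($R=1$) and $r\le r_c-K$, or
\item $r\le r_c-K\sqrt{r_c}$.
\end{enumerate}
\end{theorem}

Since $r_c\to\infty$, the two theorems show that recovery is possible for $r\ge(1+\epsilon)r_c$ and impossible for $r\le(1-\epsilon)r_c$, for every fixed $\epsilon>0$.

For independent labels, \eqref{eq:threshold} can be read as follows. A $j$-dimensional face of $\Lambda$ has about $n^j$ sites, where $j=d$ stands for the bulk. The boxes containing such a site cover about $2^jr^d$ sites. For a distribution $t$ on $[q]$, roughly $n^j\exp(-2^jr^d\KL(t\Vert p))$ sites of the face have surroundings that look like a sample from $t$. Only about $\exp(r^dH(t))$ different cards can show these sites. If the sites outnumber the possible cards, the deck cannot record all of their labels. The worst choice of $t$ is given by the standard variational formula
\[
\min_t\big\{H(t)+2^j\KL(t\Vert p)\big\}=H_{\alpha_j}(p).
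\]

We record some special cases. For uniform labels, $h_j=\log q$ for all $j$, and we recover the threshold of \cite{DL}. For any other $p$, we have $h_d<H(p)$, so $r_c^d$ exceeds $d\log n/H(p)$ by a constant factor. In general $h_2\le2h_1$, because $\|\pi_\ell\|_2\le\|\pi_\ell\|_{4/3}$. The term $j=1$ is therefore never needed, and
\[
r_c^2=\frac{2\log n}{H_{4/3}}\qquad\text{when }d=2.
\]
For example, Bernoulli$(0.1)$ labels in the plane give $r_c^2\approx7.54\log n$, whereas the Shannon entropy would suggest $6.15\log n$. For $d\ge3$ the boundary can decide the threshold. Indeed, Bernoulli$(\epsilon)$ labels have $h_j\sim2^j\epsilon$ as $\epsilon\to0$, so for small $\epsilon$ the maximum in \eqref{eq:threshold} is attained at $j=2$ in every dimension.

For the planar Ising model with coupling $J>0$ and no field, we obtain
\[
r_c^2=\frac{2\log n}{4f(J)-3f(4J/3)},
\]
where $f$ is the pressure computed by Onsager \cite{Ons}. As a function of $J$, the threshold is thus singular at the critical coupling $J_c$ and also at $3J_c/4$, where the model itself has no phase transition.

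\section{Exact Recovery Algorithm}
\label{sec:algorithm}
Algorithm \ref{alg:main} builds a partial labeling and never erases a label. In Phase I, it places one card in the corner of $\Lambda$ and extends the labeling by comparison with the whole deck. In Phase II, it discards the cards that are accounted for and continues with the much smaller deck that remains. The following terms are used throughout.

\begin{definition}[Compatible Card]
Given a partial labeling, a site is \emph{known} if it has a label. A position $z$, or its box $B_z$, is \emph{complete} if all sites of $B_z$ are known. A card is \emph{compatible} with $z$ if, when placed on $B_z$, it agrees with all known labels there. The \emph{residual deck} is obtained from $\calD$ by removing, for each complete position $z$, one copy of the pattern written on $B_z$. Cards are always counted with multiplicity.
\end{definition}

\begin{definition}[Corner Card]
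A card $w$ is a \emph{corner card} if $w|_{Q_{r-1}}\ne w'|_{e_i+Q_{r-1}}$ for every $w'\in\calD$ and every standard basis vector $e_i$.
\end{definition}

\begin{algorithm}[ht]
\caption{\texttt{Exact Recovery}}
\label{alg:main}
\begin{algorithmic}[1]
\Require The deck $\calD$.
\Ensure A labeling $\hat\sigma\in[q]^\Lambda$, or \texttt{FAIL}.
\State \textbf{Phase I:}
\State If $\calD$ has a corner card, write it on $B_0$. Otherwise return \texttt{FAIL}.
\While{some incomplete position $z$ is compatible with exactly one card of $\calD$} \Comment{\texttt{Propagate}}
    \State Write that card on $B_z$.
\EndWhile
\State \textbf{Phase II:}
\While{some incomplete position $z$ is compatible with exactly one card of the residual deck} \Comment{\texttt{Refine}}
    \State Write that card on $B_z$ and update the residual deck.
\EndWhile
\State Return the labeling if every site is known, and \texttt{FAIL} otherwise.
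\end{algorithmic}
\end{algorithm}

\subsection{The Algorithm}
The algorithm makes no use of $\Phi$. Each pass through a loop labels at least one new site and compares at most $n^{2d}$ pairs of a position and a card, so the running time is polynomial in $n$. The algorithm can get stuck, but it cannot make a mistake.

\begin{lemma}
\label{lem:sound}
Let $\sigma$ be any labeling with deck $\calD$. Every label written by Algorithm \ref{alg:main} agrees with $\sigma$. In particular, if the algorithm does not return \texttt{FAIL}, then $\sigma^*$ is identifiable and the output is $\sigma^*$.
\end{lemma}
\begin{proof}
If $z\ne0$ is a position, then $z-e_i$ is a position for some $i$, and the card of $z-e_i$ shows that the card of $z$ is not a corner card. So a corner card must equal $\sigma|_{B_0}$. Now suppose that all labels written so far agree with $\sigma$. Then the residual deck consists exactly of the cards of the incomplete positions. For an incomplete $z$, the card $\sigma|_{B_z}$ is compatible with $z$ and belongs to both decks. If only one card is compatible, it is this one.
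\end{proof}

\subsection{Proof Outline}
The algorithm can only be stopped by repeated patterns, for which we use the following terms.

\begin{definition}[Core and Twin]
A \emph{core} is a cube of side $r-1$ contained in $\Lambda$. Two distinct cores are \emph{twins} if $\sigma^*$ has the same pattern on both; they are allowed to intersect. A core is \emph{repeated} if it has a twin.
\end{definition}

The probabilistic input is Proposition \ref{prop:twins}. It bounds the probability that each of many disjoint cores has a twin among $N$ prescribed candidates. For any $j$ of our choice, a core contributes a factor of about $(Ne^{-r^dh_j})^{1/2^j}$.

In Phase I we take $N=n^d$. Repeated cores are then too sparse to block the propagation, and only holes of diameter $\poly(r)$ remain. Suppose that Phase II stops with $m$ holes. The residual deck has only $m\poly(r)$ cards, so we may now take $N=m\poly(r)$. A hole near a $j$-dimensional face has $n^j\poly(r)$ possible locations and is surrounded by $2^j$ disjoint cores, each of which must have a twin. Together these cores contribute a factor of about $Ne^{-r^dh_j}$. The resulting factor $m^m$ is cancelled by the $m!$ orderings of the holes. What is left is about $n^je^{-r^dh_j}$ per hole, which is small above the threshold.

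\section{Probability of Repeated Cores}
\label{sec:twins}
We begin with the standard facts about Gibbs measures that we need. They are the only properties of the label distribution used for dependent labels.

\begin{lemma}
\label{lem:gibbs}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a constant $\kappa>0$ such that, given all other labels, a site takes each value with probability between $\kappa$ and $1-\kappa$.
\item If $C\subseteq\Lambda$ is a cube of side $\ell$, then given all labels outside $C$, each pattern $w$ appears on $C$ with probability $\pi_\ell(w)e^{O(\ell^{d-1})}$.
\item For fixed $\alpha>1$, we have $H_\alpha>0$ and $\sum_w\pi_\ell(w)^\alpha=\exp\big(-(\alpha-1)H_\alpha\ell^d+O(\ell^{d-1})\big)$.
\end{enumerate}
By averaging, (i) and (ii) remain true if we condition on only some of the other labels.
\end{lemma}
\begin{proof}
A site appears in at most $R^d$ bounded terms $\Phi_x$, which gives (i). Only $O(\ell^{d-1})$ cubes $x+Q_R$ meet $C$ without being contained in it, which gives (ii). For (iii), tile $Q_{k\ell}$ by $k^d$ cubes of side $\ell$ to see that
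\[
(k\ell)^{-d}\log Z_{k\ell}(a)=\ell^{-d}\log Z_\ell(a)+O(1/\ell).
\]
Exchanging the roles of $k$ and $\ell$ shows that $\psi(a)$ exists and that $\log Z_\ell(a)=\ell^d\psi(a)+O(\ell^{d-1})$. The formula follows because $\sum_w\pi_\ell(w)^\alpha=Z_\ell(\alpha)/Z_\ell(1)^\alpha$. Finally, (i) also holds under $\pi_\ell$, so $\max_w\pi_\ell(w)\le(1-\kappa)^{\ell^d}$ and $H_\alpha\ge-\log(1-\kappa)$.
\end{proof}

\begin{prop}
\label{prop:twins}
There is a constant $c_1>0$ with the following property. Let $r\ge2$, let $C_1,\dots,C_t$ be pairwise disjoint cores, let $\calT$ be a set of at most $N$ cores with $N\ge1$, and let $j_1,\dots,j_t\in[d]$. Then
\[
\P\big(\text{every }C_a\text{ has a twin in }\calT\big)\le\prod_{a=1}^te^{c_1r^{d-1}}\Big(Ne^{-r^dh_{j_a}}\Big)^{2^{-j_a}}.
\]
\end{prop}
\begin{proof}
Write $\pi:=\pi_{r-1}$ and condition on all labels outside $C_1\cup\dots\cup C_t$. Let $\calE$ be the set of tuples $w=(w_1,\dots,w_t)$ of patterns on $C_1,\dots,C_t$ for which the event occurs. By Lemma \ref{lem:gibbs}(ii) and the chain rule, the conditional probability of the event is at most
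\[
e^{O(tr^{d-1})}\sum_{w\in\calE}\prod_a\pi(w_a).
\]

We first tilt the distribution. Let $\beta_a:=2^{-j_a}\le1/2$, so that $\alpha_{j_a}=1/(1-\beta_a)$. Let $S_a:=\sum_u\pi(u)^{\alpha_{j_a}}$, and let $\nu_a:=\pi^{\alpha_{j_a}}/S_a$, which is a probability distribution. Then $\pi=S_a^{1-\beta_a}\nu_a^{1-\beta_a}$, and Lemma \ref{lem:gibbs}(iii) gives
\[
S_a^{1-\beta_a}=\exp\big(-\beta_ar^dh_{j_a}+O(r^{d-1})\big).
\]
It therefore suffices to prove that
\begin{equation}
\label{eq:twin_goal}
\sum_{w\in\calE}\prod_a\nu_a(w_a)^{1-\beta_a}N^{-\beta_a}\le2^{3t/2}.
\end{equation}

Call a twin $C_a+v$ of $C_a$ \emph{earlier} if $v$ precedes $0$ in lexicographic order, and \emph{later} otherwise. For $I\subseteq[t]$, let $\calE_I$ be the set of $w\in\calE$ for which $I$ is exactly the set of indices $a$ such that $C_a$ has an earlier twin in $\calT$. For $w\in\calE_I$, every $C_a$ with $a\in I^c:=[t]\setminus I$ has a later twin in $\calT$. We claim that if $F\subseteq I$ or $F\subseteq I^c$, then
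\begin{equation}
\label{eq:copy}
\sum_{w\in\calE_I}N^{-|F|}\prod_{a\notin F}\nu_a(w_a)\le1.
\end{equation}
Suppose that $F\subseteq I$. Fix $(w_a)_{a\notin F}$, and for each $a\in F$ fix a core $C_a+v_a\in\calT$ with $v_a$ preceding $0$. At most one choice of $(w_a)_{a\in F}$ makes $C_a$ and $C_a+v_a$ twins for all $a\in F$. To see this, go through the sites of $\bigcup_{a\in F}C_a$ in increasing lexicographic order. The label of $x\in C_a$ must equal that of $x+v_a$, which was either fixed in advance or has already been determined. Hence each $(w_a)_{a\notin F}$ extends to at most $N^{|F|}$ elements of $\calE_I$, and \eqref{eq:copy} follows. If $F\subseteq I^c$, we use the decreasing order instead.

For $x,y>0$ and $0<\beta\le1/2$, we have $x^{1-\beta}y^\beta=\sqrt{x\cdot x^{1-2\beta}y^{2\beta}}\le\sqrt{x(x+y)}$. Thus the summand in \eqref{eq:twin_goal} is at most $\sqrt{G_I(w)G_{I^c}(w)}$, where
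\[
G_J(w):=\prod_{a\in J}\Big(\nu_a(w_a)+\frac1N\Big)\prod_{a\notin J}\nu_a(w_a)=\sum_{F\subseteq J}N^{-|F|}\prod_{a\notin F}\nu_a(w_a).
\]
By \eqref{eq:copy}, the sums of $G_I$ and $G_{I^c}$ over $\calE_I$ are at most $2^{|I|}$ and $2^{t-|I|}$, respectively. By the Cauchy--Schwarz inequality, $\calE_I$ contributes at most $2^{t/2}$ to \eqref{eq:twin_goal}. Summing over the $2^t$ sets $I$ completes the proof.
\end{proof}

We can now fix the constant in Theorem \ref{thm:achievability}. Let $A:=2^{d+2}(c_1+1)$ and $K:=A/\min_jh_j$, and assume until the end of Section \ref{sec:refine} that $r\ge r_c+K$. Then $r\to\infty$ and $\log n=O(r^d)$. Since $r^d-r_c^d\ge Kr^{d-1}$ and $r_c^dh_j\ge j\log n$, we have
\begin{equation}
\label{eq:margin}
n^je^{-r^dh_j}\le e^{-Ar^{d-1}}\qquad\text{for all }j\in[d].
\end{equation}
Apply Proposition \ref{prop:twins} with $\calT$ the set of all cores, $N=n^d$, and $j_a=d$. For pairwise disjoint cores $C_1,\dots,C_t$, this gives
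\begin{equation}
\label{eq:repeated}
\P(C_1,\dots,C_t\text{ are all repeated})\le e^{t(c_1-2^{-d}A)r^{d-1}}\le e^{-tr^{d-1}}.
\end{equation}

\section{Labeling an Initial Box}
\label{sec:initial}

\begin{prop}
\label{prop:initial}
With high probability, the deck has a corner card, and Algorithm \ref{alg:main} writes $\sigma^*|_{B_0}$ on $B_0$.
\end{prop}
\begin{proof}
If the card of position $0$ is not a corner card, then the core $Q_{r-1}$ has a twin of the form $z+e_i+Q_{r-1}$. By \eqref{eq:repeated}, this has probability at most $e^{-r^{d-1}}=o(1)$. Lemma \ref{lem:sound} gives the second assertion.
\end{proof}

\section{Propagate}
\label{sec:propagate}
Our aim in this section is to show that Phase I leaves only small holes.

\begin{definition}[Hole]
Join two unknown sites if their distance is at most $2r$. A \emph{hole} is a connected component of the resulting graph.
\end{definition}

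Call a position \emph{good} if its box contains no repeated core, and call two positions \emph{adjacent} if they differ by some $\pm e_i$.

\begin{lemma}
\label{lem:step}
At the end of Phase I, every position adjacent to a good complete position is complete.
\end{lemma}
\begin{proof}
Let $z$ be good and complete, and let $z'$ be adjacent to $z$. The set $B_z\cap B_{z'}$ contains a core $C$, which is known and not repeated. If the card of a position $z''$ is compatible with $z'$, then $C+z''-z'$ carries the same pattern as $C$, so $z''=z'$. Thus exactly one card is compatible with $z'$, and \texttt{Propagate} cannot stop while $z'$ is incomplete.
\end{proof}

\begin{prop}
\label{prop:holes}
Let $M:=2^dr^2$ and $\Delta:=5r(M+1)$. With high probability, every hole at the end of Phase I has diameter at most $\Delta$. If $r>\log n$, then with high probability there is no hole at all.
\end{prop}
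\begin{proof}
We work on the event of Proposition \ref{prop:initial}. If $r>\log n$, then $r^d\ge\log^2n$. By Proposition \ref{prop:twins}, the probability that some core is repeated is at most
\[
n^d\exp\big(c_1r^{d-1}+2^{-d}(d\log n-r^dh_d)\big)=o(1).
\]
When all positions are good, Lemma \ref{lem:step} shows that all of them become complete. From now on, let $r\le\log n$.

\emph{Step 1: bad blocks are sparse.} Split $\{0,\dots,n-r\}$ into consecutive intervals with lengths between $2r$ and $4r$. Products of these intervals are called \emph{blocks}. They partition the positions and form a $d$-dimensional grid. A block is \emph{bad} if it contains a position that is not good. Let $L:=2M+3$, and call any $L\times\dots\times L$ cube in the grid of blocks a \emph{superblock}. The boxes of the positions in a superblock contain at most $(5rL)^d=\poly(r)$ cores in total.

Suppose that a superblock has more than $M$ bad blocks. Then $r^2$ of them have grid coordinates of the same parities, and positions in two such blocks have disjoint boxes. We thus find $r^2$ pairwise disjoint repeated cores. By \eqref{eq:repeated}, the probability that this happens in some superblock is at most
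\[
n^d\Big((5rL)^de^{-r^{d-1}}\Big)^{r^2}\le n^de^{-r^{d+1}/2}=o(1).
\]
Likewise, the superblock containing position $0$ has a bad block with probability at most $(5rL)^de^{-r^{d-1}}=o(1)$. We assume that neither event occurs.

\emph{Step 2: clean slices are complete.} A \emph{slice} of a superblock $W$ in direction $i$ is the set of its blocks with a given $i$th grid coordinate. A slice is \emph{clean} if it has no bad block. Let $S(W)$ be the union of the clean slices of $W$. There are clean slices in every direction because $L>M$. Each slice is connected in the grid, and any two slices of $W$ in different directions intersect. Since $d\ge2$, it follows that $S(W)$ is connected.

Now let $W'=W+e_i$ be another superblock, and choose $k\ne i$. The union $W\cup W'$ has at most $2M<L$ bad blocks. So for some value of the $k$th coordinate, the corresponding slices of $W$ and $W'$ are both clean, and these two slices intersect. Therefore $\bigcup_WS(W)$ is connected. It consists of good positions and contains position $0$. By Lemma \ref{lem:step}, all of its positions are complete at the end of Phase I.

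\emph{Step 3: holes cannot cross clean slices.} For a site $u$, let $z(u)$ be the position with coordinates $\min\{u_i,n-r\}$, and let $b(u)$ be the block containing $z(u)$. Since $u\in B_{z(u)}$, the block of an unknown site lies in no clean slice. If $u$ and $v$ are within distance $2r$, then $b(u)$ and $b(v)$ are within distance $1$ in the grid.

Suppose that a hole contains sites $u,v$ whose blocks are at distance greater than $M$. Follow a path in the hole from $u$ towards $v$ until its block first reaches distance $M+1$ from $b(u)$. The blocks visited lie in one superblock, and in some direction they meet $M+2$ of its slices. One of these slices is clean, which is a contradiction. Hence any two sites of a hole are within distance $4r(M+1)+r\le\Delta$.
\end{proof}

\section{Refine}
\label{sec:refine}
By Proposition \ref{prop:holes}, we may assume that $r\le\log n$, so that $\Delta+r=o(n)$. Phase II only removes unknown sites, so with high probability all holes continue to have diameter at most $\Delta$.

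\begin{definition}[Distinguishing Core]
A \emph{reference core} is a core that consists of known sites and lies in an incomplete box. It is \emph{distinguishing} if none of its twins lies in an incomplete box.
\end{definition}

Suppose that a distinguishing core $C$ lies in the incomplete box $B_z$. If the card of an incomplete position $z'$ is compatible with $z$, then $C+z'-z\subseteq B_{z'}$ carries the same pattern as $C$, so $z'=z$. Thus \texttt{Refine} does not stop as long as a distinguishing core exists. We next show that each hole supplies many reference cores.

Call a coordinate $i$ \emph{free} for a hole $U$ if $r-1\le u_i\le n-r$ for all $u\in U$. The \emph{type} of $U$ is its number of free coordinates.

\begin{lemma}
\label{lem:orthants}
Let $U$ be a hole of type $j\in\{0,\dots,d\}$ and diameter at most $\Delta$. Then there are $2^j$ pairwise disjoint reference cores, all of whose sites are within distance $r-1$ of $U$.
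\end{lemma}
\begin{proof}
If $i$ is not free, then all of $U$ is within distance $\Delta+r$ of one of the two facets of $\Lambda$ orthogonal to $e_i$. Call $\omega\in\{\pm1\}^d$ \emph{admissible} if $\omega_ie_i$ points from that facet into $\Lambda$ for each such $i$. There are $2^j$ admissible vectors. For each of them, choose $u^\omega\in U$ maximizing $\langle\omega,u\rangle$, and define
\[
B^\omega:=\{x:0\le\omega_i(x_i-u^\omega_i)\le r-1\ \ \forall i\},\qquad
C^\omega:=\{x:1\le\omega_i(x_i-u^\omega_i)\le r-1\ \ \forall i\}.
\]
By admissibility, $B^\omega\subseteq\Lambda$. This box is incomplete because it contains $u^\omega$. An unknown site of $C^\omega$ would belong to $U$ and would have a larger inner product with $\omega$ than $u^\omega$ does. So $C^\omega$ is a reference core.

It remains to check disjointness. Let $\omega\ne\omega'$ and $I:=\{i:\omega_i\ne\omega_i'\}$. Adding the inequalities $\langle\omega,u^\omega-u^{\omega'}\rangle\ge0$ and $\langle\omega',u^{\omega'}-u^\omega\rangle\ge0$ gives
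\[
\sum_{i\in I}\omega_i\big(u^\omega_i-u^{\omega'}_i\big)\ge0.
\]
On the other hand, a site $x\in C^\omega\cap C^{\omega'}$ would satisfy $\omega_iu_i^\omega<\omega_ix_i<\omega_iu_i^{\omega'}$ for every $i\in I$, which makes the same sum negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:achievability}]
Say that a core is \emph{near} a site $x$ if all of its sites are within distance $\Delta+r$ of $x$. At most $\Gamma:=(2\Delta+2r+1)^d=\poly(r)$ cores are near a given site. A \emph{mark of type $j$} consists of
\begin{itemize}
\item a site $x$, called the \emph{anchor}, with at least $d-j$ coordinates within $\Delta+r$ of $\{0,n-1\}$, and
\item a set of $2^j$ cores near $x$.
\end{itemize}
There are at most $n^j\poly(r)$ marks of type $j$. A nonempty set of marks is an \emph{obstruction} if all of their cores are pairwise disjoint and each of these cores has a twin near one of the anchors.

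Suppose that Phase II stops with $m\ge1$ holes, each of diameter at most $\Delta$. For each hole, form a mark of the same type from one of its sites and the cores given by Lemma \ref{lem:orthants}. Cores from different holes are disjoint, since the holes are more than $2r$ apart. None of the cores is distinguishing, so each has a twin in an incomplete box. That box meets some hole, so the twin is near the anchor of that hole. The $m$ marks therefore form an obstruction. By Lemma \ref{lem:sound} and Propositions \ref{prop:initial} and \ref{prop:holes}, it remains to prove that with high probability there is no obstruction.

Fix $m$ marks with pairwise disjoint cores. Apply Proposition \ref{prop:twins} with $\calT$ the set of cores near their anchors and $N=m\Gamma$. We take $j_a=j$ for the cores of a mark of type $j\ge1$, and $j_a=1$ for the single core of a mark of type $0$. The probability that the marks form an obstruction is then at most the product of their weights, where a mark of type $j$ has weight
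\[
\gamma_j:=m\Gamma\,e^{2^jc_1r^{d-1}}e^{-r^dh_j}\quad(j\ge1),\qquad
\gamma_0:=m\Gamma\,e^{c_1r^{d-1}}e^{-r^dh_1/2}.
\]
By \eqref{eq:margin} and the choice of $A$, the total weight of all marks is at most
\[
\sum_{j=0}^dn^j\poly(r)\,\gamma_j\le m\poly(r)\,e^{(2^dc_1-A/2)r^{d-1}}\le m\,\varepsilon_n,
\]
where $\varepsilon_n:=\poly(r)e^{-r^{d-1}}$ does not depend on $m$ and tends to zero. Summing over unordered sets of marks, we obtain
\[
\P(\text{there is an obstruction})\le\sum_{m\ge1}\frac{(m\varepsilon_n)^m}{m!}\le\sum_{m\ge1}(e\varepsilon_n)^m=o(1).\qedhere
\]
\end{proof}

\section{Proof of Impossibility}
\label{sec:impossibility}
Throughout this section, $j$ attains the maximum in \eqref{eq:threshold}, so that $r_c^dh_j=j\log n$. We write $s:=2^j$ and $\alpha:=\alpha_j$, and note that
\begin{equation}
\label{eq:alpha}
\alpha(s-1)=s,\qquad s(\alpha-1)=\alpha,\qquad(\alpha-1)(s-1)=1.
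\end{equation}
The constant $K$ is chosen afresh, and the $O(\cdot)$ terms do not depend on it.

We let a genie reveal all labels except those of certain sites on a $j$-dimensional face, chosen so that few different cards can show them. For an integer $y$ with $r\le y\le r_c$, define the \emph{window}
\[
W:=\{-y,\dots,y-1\}^j\times\{0,\dots,y-1\}^{d-j}.
\]
Its \emph{central boxes} are the cubes of side $r$ in $W$ that contain the origin.

\begin{lemma}
\label{lem:counting}
Let $\calG\subseteq[q]^{W\setminus\{0\}}$, $\calP\subseteq[q]^{Q_r}$, and $\rho>0$ satisfy the following conditions.
\begin{enumerate}[label=(\alph*)]
\item For every translate $x+W\subseteq\Lambda$, given all labels outside $x+W$, the labeling of $(x+W)\setminus\{x\}$ belongs to $\calG$ with probability at least $\rho$.
\item If a labeling of $W$ restricts to an element of $\calG$, then its pattern on every central box belongs to $\calP$.
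\item $n^j\rho/|\calP|\ge e^{r_c}$.
\end{enumerate}
Then every estimator satisfies $\P(\hat\sigma=\sigma^*)\to0$.
\end{lemma}
\begin{proof}
Call $x=(x_1,\dots,x_j,0,\dots,0)$ a \emph{center} if $x_1,\dots,x_j$ are odd multiples of $y$ and $x+W\subseteq\Lambda$. There are at least $(n/(4r_c))^j$ centers for large $n$, and their windows $x+W$ are disjoint. Every box $B_z$ that contains a center $x$ is the translate by $x$ of a central box.

Let $X$ be the set of centers $x$ for which the labeling of $(x+W)\setminus\{x\}$ belongs to $\calG$. By (a), $|X|$ stochastically dominates a binomial random variable with mean at least
\[
\mu:=\rho\Big(\frac n{4r_c}\Big)^j\ge\frac{e^{r_c}}{(4r_c)^d}\,|\calP|,
\]
where we used (c). Since $\log n=O(r_c^d)$, we have $\mu/(|\calP|\log n)\to\infty$. In particular, $|X|\ge\mu/2$ with high probability.

Condition on $X$ and on all labels outside $X$. The set $X$ does not depend on the labels at the centers, so Lemma \ref{lem:gibbs}(i) shows that each labeling of $X$ has conditional probability at most $(1-\kappa)^{|X|}$. The cards of boxes that miss $X$ are now fixed, and by (b) all other cards belong to $\calP$. Hence the deck can take at most $(n^d+1)^{|\calP|}$ values. We may assume that the estimator is deterministic, so that it is correct for at most one labeling per deck. When $|X|\ge\mu/2$, its conditional probability of success is therefore at most
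\[
(n^d+1)^{|\calP|}(1-\kappa)^{\mu/2}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:impossibility}]
In each case we construct sets satisfying Lemma \ref{lem:counting}. The assertion about identifiability then follows by considering an estimator that returns some labeling with the observed deck.

\emph{Case 1: independent labels and $r\le r_c-K$.} Take $y=r$, so that $|W|=sr^d$. Let $S:=\sum_ip_i^\alpha$ and $\tilde p_i:=p_i^\alpha/S$. Let $g(i):=-\log p_i$, and let $\bar g$ be the mean of $g$ under $\tilde p$. Then
\[
-\log\tilde p_i=\alpha g(i)+\log S,\qquad\log\frac{\tilde p_i}{p_i}=-(\alpha-1)g(i)-\log S.
\]
Taking means under $\tilde p$ and using \eqref{eq:alpha}, we get
\begin{equation}
\label{eq:variational}
H(\tilde p)+s\KL(\tilde p\Vert p)=-(s-1)\log S=h_j.
\end{equation}

Let $\calG$ be the set of labelings $w$ of $W\setminus\{0\}$ such that
\[
\Big|\sum_{v\in T\setminus\{0\}}\big(g(w_v)-\bar g\big)\Big|\le c_2r^{d/2}\qquad\text{for every axis-parallel rectangle }T\subseteq W.
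\]
Wichura's maximal inequality \cite{Wic} states that, for a $d$-dimensional array of independent centered random variables, the largest sum in absolute value over a rectangle containing the least corner has second moment at most $4^d$ times the variance of the total. The sum over any rectangle is a signed combination of at most $2^d$ such sums. So if $c_2$ is a large constant, then $\calG$ has probability at least $1/2$ when the labels are drawn independently from $\tilde p$.

Since $r^{d/2}\le r^{d-1}$, the likelihood ratio of $p$ to $\tilde p$ on $\calG$ is $\exp(-sr^d\KL(\tilde p\Vert p)+O(r^{d-1}))$. Thus (a) holds with
\[
\rho=\exp\big(-sr^d\KL(\tilde p\Vert p)-O(r^{d-1})\big).
\]
Let $\calP$ be the set of patterns that can appear on a central box in (b). Each of them has probability at least $\exp(-r^dH(\tilde p)-O(r^{d-1}))$ under $\tilde p$, so $|\calP|\le\exp(r^dH(\tilde p)+O(r^{d-1}))$. Using \eqref{eq:variational} and $r^d\le r_c^d-Kr_c^{d-1}$, we find that
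\[
\log\frac{n^j\rho}{|\calP|}\ge(r_c^d-r^d)h_j-O(r_c^{d-1})\ge\big(Kh_j-O(1)\big)r_c^{d-1}.
\]
This is at least $r_c$ when $K$ is large, which gives (c).

\emph{Case 2: $r\le r_c-K\sqrt{r_c}$.} Let $b:=\lceil\sqrt{r_c}\,\rceil$, $k:=\lceil r/b\rceil+1$, and $y:=kb$. For $K\ge3$ and large $n$,
\begin{equation}
\label{eq:y}
r\le y\le r+2b\le r_c-(K-3)\sqrt{r_c}.
\end{equation}
Sort the patterns $w\in[q]^{Q_b}$ by the value of $\lfloor-\log\pi_b(w)\rfloor$. There are $O(b^d)$ classes. Let $\calW$ be the class that contributes most to $\sum_w\pi_b(w)^\alpha$, and let $\lambda$ be the corresponding value. By Lemma \ref{lem:gibbs}(iii),
\[
|\calW|e^{-\alpha\lambda}\ge\exp\big(-(\alpha-1)h_jb^d-O(b^{d-1})\big).
\]
By Lemma \ref{lem:gibbs}(ii), whatever the other labels are, a cube of side $b$ carries a pattern of $\calW$ with probability at least $\theta:=|\calW|e^{-\lambda-c_3b^{d-1}}$, for a suitable constant $c_3$. In particular, $\theta\le1$. By \eqref{eq:alpha},
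\begin{equation}
\label{eq:tile}
\frac{\theta^s}{|\calW|}=\big(|\calW|e^{-\alpha\lambda}\big)^{s-1}e^{-sc_3b^{d-1}}\ge\exp\big(-h_jb^d-O(b^{d-1})\big).
\end{equation}

Partition $W$ into $sk^d$ cubes of side $b$, called \emph{tiles}; one of them is $Q_b$. Let $\calG$ consist of the labelings in which every tile other than $Q_b$ carries a pattern of $\calW$. By the chain rule, (a) holds with $\rho=\theta^{sk^d}$. There are at most $r^d$ central boxes, and each meets at most $k^d$ tiles. Hence (b) holds with a set $\calP$ of size at most $r^dq^{b^d}|\calW|^{k^d}$.

By \eqref{eq:y}, we have $y^d\le r_c^d-(K-3)r_c^{d-1/2}$. Moreover, $k^db^{d-1}=y^d/b\le r_c^{d-1/2}$ and $b^d=O(r_c^{d-1/2})$. Together with \eqref{eq:tile}, these bounds give
\[
\log\frac{n^j\rho}{|\calP|}\ge(r_c^d-y^d)h_j-O(r_c^{d-1/2})\ge\big((K-3)h_j-O(1)\big)r_c^{d-1/2}.
\]
Again this is at least $r_c$ when $K$ is large, which gives (c).
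\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}
We have shown that shotgun assembly of a lattice labeling in dimension $d\ge2$ has a sharp threshold given by R\'enyi entropies, for independent labels and for finite-range Gibbs measures. Propagation followed by refinement against the residual deck attains this threshold in polynomial time.

Some questions remain. For dependent labels, our bounds on the critical side length differ by $O(\sqrt{r_c})$, and we do not know whether this gap can be reduced to a constant, as it can for independent labels. Our proofs also require every labeling to have positive probability, which excludes the hard-core model and proper colorings. Finally, we have assumed that the cards keep their orientation, and it would be natural to allow them to be rotated and reflected.

\end{document}
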